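# All costs with vanishing Ma–Trudinger–Wang tensor: a global classification in class $C^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen determined the costs $u(x\cdot y)$ whose Ma–Trudinger–Wang (MTW) tensor vanishes on null pairs. We remove the assumption on the form of the cost. On any product of connected manifolds of dimension $n\ge2$, every cost with this property solves
$$\eta(y)\,e^{c(x,y)A}\,\xi(x)=0$$
for one matrix $A\in\mathfrak{sl}(n+2,\mathbb R)$, unique up to conjugation. We prove this for locally twisted costs that are only $C^1$, where the hypothesis becomes Loeper's maximum principle for both $c$ and $-c$. We also extend Nguyen's curvature formula on null pairs, prove a sharp rigidity theorem for the bilinear cost, and classify the translation-invariant examples.

## 1. Introduction

Throughout, $X$ and $Y$ are connected smooth manifolds of dimension $n\ge2$. For a cost $c\in C^1(X\times Y)$ put
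$$p_x(y)=D_xc(x,y),\qquad q_y(x)=D_yc(x,y).$$
If $c$ is $C^4$ and *nondegenerate*, meaning that $(c_{i,k})=D^2_{xy}c$ has an inverse $(c^{k,i})$, its MTW tensor [MTW] is
$$\mathfrak S(v,w)=(c_{ij,r}c^{r,m}c_{m,kl}-c_{ij,kl})\,v^iv^jw^kw^l .$$
The pair $(v,w)$ is *null* if $c_{i,k}v^iw^k=0$. Condition A3w asks that $\mathfrak S\ge0$ on null pairs. Loeper [L] showed that it is necessary for the continuity of optimal maps between arbitrary smooth positive densities. So costs with $\mathfrak S=0$ on null pairs are the only candidates for which both the minimizing and the maximizing problems are regular.

### Previous results

The largest family of such costs that I know in the transport literature is Nguyen's [N, Theorems 1 and 2]. It contains the bilinear and logarithmic costs. Let $s(c)=x\cdot y$, write $s_i=s^{(i)}(c)$, and set
$$D=s_1^2-s_0s_2,\qquad \mathcal N=Ds_4+s_0s_3^2-2s_1s_2s_3+s_2^3 .$$
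When $s_1D\ne0$, Nguyen proves that on null pairs
$$\mathfrak S(v,w)=\frac{\mathcal N}{Ds_1^5}\,(y\cdot v)^2(x\cdot w)^2. \tag{1}$$
He also shows that $\mathcal N\equiv0$ exactly when $s''-Ss'+Ps=0$ for constants $S,P$.

For smooth costs more is known in a different language. The Kim–McCann metric [KM] is para-Kähler, and $\mathfrak S$ vanishes on null pairs exactly when its Bochner tensor vanishes. Bryant [B] observed that the germs of such structures have finite-dimensional moduli. Cahen and Schwachhöfer [CS, Theorem B] proved that each is locally a quotient of a flag manifold of $SL(n+2,\mathbb R)$ by a one-parameter group, with a developing map on a covering space. They assume a $C^4$ connection, which in general requires seven derivatives of $c$. Related flatness theorems for analytic or smooth structures are in [H, IVZ].

The local classification of *smooth* costs can be extracted from these works, and I do not claim it as new. They differentiate the curvature, and they do not apply when the curvature does not exist. The MTW condition itself has been studied for nondegenerate $C^2$ costs [LT], but I know of no classification in low regularity.

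### Results

**Definition.** A $C^1$ cost is *flat* if every point has a neighbourhood $U\times W$ on which:

- **(T)** all the maps $p_x|_W$ and $q_y|_U$ are injective;
- **(M)** for $x,x'\in U$, the function $f_{x,x'}=\big(c(x',\cdot)-c(x,\cdot)\big)\circ p_x^{-1}$ is weakly monotone on every line segment in $p_x(W)$.

Condition (T) is the local twist condition. Condition (M) says that $c$ and $-c$ both satisfy Loeper's maximum principle locally.

Let $V=\mathbb R^{n+2}$. Elements of $V^*$ are row vectors, and brackets denote points of projective space.

**Definition.** A *representation* of $c$ consists of $A\in\operatorname{End}V$ and $C^1$ maps $\xi:X\to V$ and $\eta:Y\to V^*$ such that, everywhere:

- **(R1)** $\eta(y)e^{c(x,y)A}\xi(x)=0$;
- **(R2)** $m(x,y):=\eta(y)Ae^{c(x,y)A}\xi(x)\ne0$;
- **(R3)** $\xi,A\xi,\partial_1\xi,\dots,\partial_n\xi$ is a basis of $V$, and $\eta,\eta A,\partial_1\eta,\dots,\partial_n\eta$ is a basis of $V^*$.

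We may add a scalar to $A$, or multiply $\xi$ and $\eta$ by nonvanishing $C^1$ functions, without affecting these conditions.

**Theorem 1.** Let $c\in C^1(X\times Y)$.

**(a)** The cost $c$ is flat if and only if it has a representation on all of $X\times Y$. If $c$ is $C^k$, then $\xi$ and $\eta$ can be taken $C^k$.

**(b)** Two representations with traceless matrices are related by a unique $g\in PGL(V)$:
$$A'=gAg^{-1},\qquad[\xi']=g[\xi],\qquad[\eta']=[\eta]g^{-1}.$$

**(c)** If $c$ is $C^4$ and nondegenerate, it is flat if and only if $\mathfrak S$ vanishes on null pairs.

The theorem needs only one derivative and no nondegeneracy. It also needs no convexity, completeness or simple connectivity, and no passage to a covering.

Call two costs *equivalent* if $c'(x,y)=c(\phi(x),\psi(y))+a(x)+b(y)$, with $C^1$ diffeomorphisms $\phi,\psi$ and $C^1$ functions $a,b$.

**Corollary 2.** Every germ of a flat $C^1$ cost is equivalent to a real-analytic germ defined by
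$$(\lambda+y)\,e^{cA}\,(\zeta+x)=0,\qquad c(0,0)=0 .$$
Here $\operatorname{tr}A=0$, $\lambda\zeta=0$ and $\lambda A\zeta=1$. The variable $x$ ranges over $\ker\lambda\cap\ker\lambda A$, and $y$ over the annihilator of $\zeta$ and $A\zeta$. All these germs are flat. Two are equivalent exactly when their triples $(A,[\zeta],[\lambda])$ are conjugate. Every nonzero traceless $A$ occurs.

The characteristic polynomial of $A$ thus gives $n+1$ independent invariants. Nguyen's costs have $A=M\oplus0_n$ up to a scalar, with $M$ of size $2$. The next theorem replaces $0_n$ by any matrix. For $B=0$ it is formula (1).

**Theorem 3.** Let $B$ be a real $n\times n$ matrix and $s$ a $C^4$ function. Let $c$ be a $C^4$ solution of
$$s(c)=y^{\mathsf T}e^{cB}x$$
on an open set where $D\neq0$ and $m:=s_1-y^{\mathsf T}Be^{cB}x\ne0$. Then $c$ is nondegenerate, and on null pairs
$$\mathfrak S(v,w)=\frac{\mathcal N}{D\,m}\,(D_xc\cdot v)^2(D_yc\cdot w)^2 .$$

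For example, let $b_1,\dots,b_n\le0$ and $x,y\in(0,\infty)^n$. Each of the equations
$$\sinh c=\sum_i x_iy_ie^{b_ic},\qquad c^2=\sum_i x_iy_ie^{b_ic}$$
has a unique positive solution, and $m>0$. The second cost satisfies A3w, since $\mathcal N/D=4/c^2$. The first is flat, with $A=\operatorname{diag}(1,-1,b_1,\dots,b_n)$. If these eigenvalues are distinct, it is nowhere locally equivalent to one of Nguyen's costs.

The global form of Theorem 1 gives the following rigidity statement.

**Theorem 4.** Let $c\in C^1(X\times Y)$ be flat, with every $q_y$ injective on $X$. Suppose that $p_x:Y\to T_x^*X$ is bijective for two distinct points $x$. Then
$$c(x,y)=\phi(x)\cdot\psi(y)+a(x)+b(y)$$
for some maps $\phi,\psi$ into $\mathbb R^n$ and functions $a,b$.

One point is not enough. The cost $\operatorname{arcsinh}(x\cdot y)$ on $\mathbb R^n\times\mathbb R^n$ is flat and twisted, and it has $p_0(y)=y$.

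**Theorem 5.** Let $\Omega\subset\mathbb R^n$ be open and connected, and let $h\in C^1(\Omega)$. The cost $h(x-y)$ is flat if and only if
$$\tau\big(\exp\rho(z,h(z))\big)=0\qquad(z\in\Omega)$$
for some data of the following kind:

- a commutative associative unital real algebra $\mathcal A$ of dimension $n+2$;
- a linear form $\tau$ on $\mathcal A$ such that $(a,b)\mapsto\tau(ab)$ is nondegenerate;
- a linear map $\rho:\mathbb R^{n+1}\to\mathcal A$ onto a complement of $\mathbb R1$.

If the cost is flat and $h$ is locally convex, the graph of $h$ lies in an affine image of one of the following $n+3$ hypersurfaces of $\mathbb R^{n+1}$, all of which occur:
$$\sum_{i=0}^ne^{w_i}=1,\qquad \sum_{i=1}^ne^{w_i}=\cos w_0,\qquad \sum_{i=1}^ke^{w_i}+\sum_{i=k+1}^nw_i^2=w_0\quad(0\le k\le n).$$

This is the list that Dadok and Yang [DY] found for spherical tube hypersurfaces in CR geometry. The use of commutative algebras in that problem is due to Fels and Kaup [FK]. What Theorem 5 adds is the statement for transport costs, under a $C^1$ hypothesis.

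The proof of Theorem 1 uses incidence geometry in place of curvature. We construct coordinates on $X\times\mathbb R$ in which the graphs of all the functions $c(\cdot,y)-t$ are hyperplanes. Vertical translation then becomes a one-parameter projective group, whose generator is $A$.

## 2. Represented costs, and the tensor

**Lemma 6.** A cost with a representation is flat. Its mixed derivative $D^2_{xy}c$ exists and is invertible.

*Proof.* By (R3), the maps
$$\Xi(x,r)=[e^{rA}\xi(x)],\qquad\Lambda(y,t)=[\eta(y)e^{tA}] \tag{2}$$
are local $C^1$ diffeomorphisms into $\mathbb PV$ and $\mathbb PV^*$. Fix $x$ and define $\lambda(p)\in V^*$ by
$$\lambda(p)\xi(x)=0,\qquad\lambda(p)A\xi(x)=1,\qquad\lambda(p)\partial_i\xi(x)=-p_i .$$
It is an affine function of $p$. Differentiating (R1) in $x$ gives
$$\eta(y)e^{c(x,y)A}=m(x,y)\,\lambda(p_x(y)).$$
Hence $p_x$ is $C^1$, and $[\lambda(p_x(y))]=\Lambda(y,c(x,y))$. So $p_x$ is an immersion, and on a small product neighbourhood all the $p_x$ are injective. The same holds for $q_y$. This proves (T) and nondegeneracy.

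Fix $x'$, write $f=f_{x,x'}$, and consider the affine functions
$$\ell_u(p)=\lambda(p)e^{uA}\xi(x').$$
By (R1) and (R2), $f(p)$ is a simple zero of $u\mapsto\ell_u(p)$. The implicit function theorem and the continuity of $f$ show that
$$\{f=u\}\ \text{ is open and closed in }\ \{p\in\operatorname{dom}f:\ \ell_u(p)=0\}. \tag{3}$$
If $f$ takes the value $u$ twice on a segment, then $\ell_u$ vanishes on that segment, so $f\equiv u$ there. Thus $f$ is constant or injective on each segment, which gives (M). ∎

**Proof of Theorem 1(c).** This is the standard argument of [L, KM]. Condition (T) holds by the inverse function theorem. Work in a small product neighbourhood. Take curves $x_\sigma$ ($0\le\sigma\le1$) and $y_\theta$ such that $q_{y_0}(x_\sigma)$ is affine in $\sigma$ and $p_{x_0}(y_\theta)$ is affine in $\theta$. Any two sufficiently close points $x_0,x_1$ are joined by such a curve.

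Put $f(\theta)=c(x_1,y_\theta)-c(x_0,y_\theta)$. For every $\sigma$,
$$f'(0)=c_{i,k}(x_\sigma,y_0)\,\dot x_\sigma^i\,\dot y_0^k .$$
The function $g(\sigma)=\partial_\theta^2c(x_\sigma,y_\theta)|_{\theta=0}$ has $g'(0)=0$. Since $\ddot x^m=-c^{r,m}c_{ij,r}\dot x^i\dot x^j$, it also has $g''=-\mathfrak S(\dot x_\sigma,\dot y_0)$. Therefore
$$f''(0)=-\int_0^1(1-\sigma)\,\mathfrak S(\dot x_\sigma,\dot y_0)\,d\sigma .$$

Suppose that $c$ is flat and $(v,w)$ is null. Take $\dot x_0=\varepsilon v$ and $\dot y_0=w$. Then $f'(0)=0$, so monotonicity forces $f''(0)=0$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives $\mathfrak S(v,w)=0$.

Conversely, suppose that $\mathfrak S$ vanishes on null pairs. Then $f'(0)=0$ implies $f''(0)=0$. For $x_0\ne x_1$ the function $f_{x_0,x_1}$ has no critical points, and we have just shown that its level sets have zero second fundamental form. They are therefore locally hyperplanes. So the derivative of $f_{x_0,x_1}$ along a segment vanishes on an open and closed subset of the segment, and (M) follows. ∎

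## 3. Three lemmas

**Lemma 7.** Let $S,T$ be linear maps between the same two finite-dimensional spaces, with $\operatorname{rank}T\ge2$. If $S\alpha\wedge T\alpha=0$ for all $\alpha$ in a nonempty open set, then $S=\mu T$ for a constant $\mu$.

*Proof.* The identity is polynomial, so it holds everywhere. Off $\ker T$, write $S\alpha=\mu(\alpha)T\alpha$. If $T\alpha$ and $T\beta$ are independent, then $\mu(\alpha)=\mu(\alpha+\beta)=\mu(\beta)$. Since the rank is at least $2$, $\mu$ is constant off $\ker T$. The claim follows by density. ∎

The next lemma is a local form of the fundamental theorem of projective geometry. Such results are classical; see for instance [S]. We prove the version we need.

**Lemma 8.** Let $d\ge2$, let $O\subset\mathbb{RP}^d$ be open, and let $F:O\to\mathbb{RP}^d$ be continuous. Let $\mathcal H$ be an open set of hyperplanes. Suppose that for each $H\in\mathcal H$ there is a hyperplane $H'$ with $H\cap O=F^{-1}(H')$. Then, near any point $z_*\in O$ lying on some $H\in\mathcal H$, the map $F$ agrees with a projective isomorphism.

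*Proof.* Take affine coordinates with $z_*=0$ and $H=\{z_d=0\}$. In a ball about $0$ contained in $O$, choose $a_0,\dots,a_d$ so that $a_0,\dots,a_d,z_*$ are in general position and no $d$ of them span a vertical hyperplane. Multiply their last coordinates by a small $\varepsilon>0$. Now every hyperplane spanned by $d$ of these points belongs to $\mathcal H$.

Among any $d+1$ of the image points, each therefore lies off a hyperplane containing the other $d$. So the images are in general position too. Choose homogeneous coordinates $z_i$ in the source and $w_i$ in the target so that the $a_i$ and the $F(a_i)$ are the coordinate points, and $z_*$ and $F(z_*)$ are $[1:\dots:1]$.

For $t$ near $1$, the hyperplane $z_i=tz_j$ belongs to $\mathcal H$. Its partner contains $F(a_k)$ for all $k\ne i,j$. Hence, near $z_*$, the ratio $w_i/w_j$ depends only on $z_i/z_j$.

Normalize $z_0=w_0=1$ and write $\log w_i=\varphi_i(\log z_i)$, so that $\varphi_i(0)=0$. For $i\ne j$, the difference $\varphi_i(u)-\varphi_j(u')$ depends only on $u-u'$. So the $\varphi_i$ coincide and are locally additive. They are continuous, and hence $w_i=z_i^\kappa$ for a constant $\kappa$. We have $\kappa\ne0$, because $F^{-1}(H')$ has empty interior.

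Finally, choose $H_1=\{b_0+\sum b_iz_i=0\}\in\mathcal H$ through $z_*$ with all of $b_0,\dots,b_d$ nonzero. A nontrivial relation $b_0'+\sum b_i'z_i^\kappa=0$ holds on $H_1$ near $z_*$. Differentiating it shows that $(b_i'z_i^{\kappa-1})_{i\ge1}$ is a nonzero multiple of $(b_i)_{i\ge1}$. So $(z_1/z_2)^{\kappa-1}$ is constant on $H_1$ near $z_*$. The ratio $z_1/z_2$ is not constant there, so $\kappa=1$. ∎

Write
$$\Delta(x,x';y,y')=c(x',y')-c(x,y')-c(x',y)+c(x,y).$$

**Lemma 9.** Let $c$ be flat. Every point has a coordinate neighbourhood $U\times W$ on which (T) and the following statements hold.

**(F)** For $x\ne x'$ in $U$ and $y\in W$, there is a unique unit vector $\nu=\nu(x,x',y)$ such that
$$\operatorname{sign}\Delta(x,x';y,y')=\operatorname{sign}\ \nu\cdot\big(p_x(y')-p_x(y)\big)\qquad\text{for all }y'\in W.$$
It depends continuously on $(x,x',y)$.

**(F\*)** The same holds with the roles of $X$ and $Y$ exchanged.

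*Proof of (F).* Start with $U\times W$ satisfying (T) and (M). By invariance of domain, $(x,y)\mapsto(x,p_x(y))$ is a homeomorphism onto an open set. So there are a smaller neighbourhood $U'\times W'$ and an open ball $C$ with
$$p_x(W')\subset C\subset p_x(W)\qquad(x\in U').$$

Let $x\ne x'$. The differential of $c(x',\cdot)-c(x,\cdot)$ is $q_y(x')-q_y(x)\ne0$, so $f=f_{x,x'}$ has no local extremum. Let $u$ be a value of $f$ on $C$. The subsets $\{f<u\}$ and $\{f>u\}$ of $C$ are nonempty, open and disjoint, and they are convex by (M). They therefore lie on opposite open sides of a hyperplane. Each point of $\{f=u\}\cap C$ is in the closure of both, so it lies on that hyperplane. This gives $\nu$ on $U'\times W'$. It is unique because $p_x$ is open.

Suppose that $(x_k,x_k',y_k)\to(x,x',y)$ and that the corresponding unit vectors converge to $\tilde\nu$. Then $\tilde\nu\cdot z\ge0$ for all small $z$ with $\nu\cdot z>0$, so $\tilde\nu=\nu$. This proves continuity.

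If instead $x_k'\to x$ with limiting direction $e$, then $\Delta/|x_k'-x|\to e\cdot(p_x(y')-p_x(y))$. The same argument gives
$$\nu(x,x',y)-\frac{x'-x}{|x'-x|}\longrightarrow0\qquad\text{as }x'\to x. \tag{4}$$

*Proof of (F\*).* Fix $(x,y)\in U'\times W'$ and a ball $B$ centred at $0$ with $q_y(x)+B\subset q_y(U')$. For $z\in B\setminus\{0\}$ put
$$x'(z)=q_y^{-1}(q_y(x)+z),\qquad\hat\nu(z)=\nu(x,x'(z),y).$$
The vector $\hat\nu(z)$ determines the set $\{y'\in W':\Delta(x,x'(z);y,y')>0\}$, whose inner unit normal at $y$ is $z/|z|$. So two points with the same value of $\hat\nu$ lie on the same ray from $0$.

By (4), on small spheres about $0$ the map $\hat\nu$ is homotopic to $(x'(z)-x)/|x'(z)-x|$. That map has degree $\pm1$, since $q_y$ is a homeomorphism. Hence $\hat\nu$ maps every sphere about $0$ in $B$ onto $S^{n-1}$. Each value is thus taken on every sphere, but only on one ray. It follows that $\hat\nu$ is constant on rays.

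For $y'\in W'$ put $g=(c(\cdot,y')-c(\cdot,y))\circ q_y^{-1}$. By (F), the sign of $g(q_y(x)+z)-g(q_y(x))$ is constant on each ray in $B\setminus\{0\}$.

Shrink to $U''\times W''$ so that, for two concentric balls and all $y\in W''$,
$$q_y(U'')\subset B_\delta\subset B_{3\delta}\subset q_y(U').$$
Let $a_0,a_1\in B_\delta$, and let $a$ lie strictly between them. Using the rays from $a_0$ and from $a_1$, we see that
$$g(a)-g(a_0),\qquad g(a_1)-g(a_0),\qquad g(a_1)-g(a)$$
have the same sign. This gives (M) with $X$ and $Y$ exchanged. The first part of the proof now yields (F\*) on a smaller neighbourhood. ∎

## 4. Projective coordinates

Work on $U\times W$ as in Lemma 9. For $P=(x,r)\in U\times\mathbb R$ and $Q=(y,t)\in W\times\mathbb R$, define *incidence* by
$$P\sim Q\iff r+t=c(x,y).$$
Put $H_P=\{Q:P\sim Q\}$ and $K_Q=\{P:P\sim Q\}$. We identify $H_P$ with the open set $p_x(W)\subset\mathbb R^n$, and $K_Q$ with $q_y(U)$. The words "affine", "collinear" and "hyperplane" in $H_P$ or $K_Q$ refer to these identifications.

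We use two facts, together with their duals.

**(I1)** The condition "$P\ne P'$ and $H_P\cap H_{P'}\ne\emptyset$" is open. When it holds, $H_P\cap H_{P'}$ is the intersection of $H_P$ with a hyperplane that depends continuously on $(P,P')$.

Indeed, in this case $x\ne x'$, and the intersection is a regular level set of $c(x',\cdot)-c(x,\cdot)$. By the implicit function theorem, a point of it can locally be chosen continuously in $(P,P')$. Now apply (F).

**(I2)** If $P',P''\neq P$ and $Q\in H_P\cap H_{P'}=H_P\cap H_{P''}$, then $P,P',P''$ are collinear in $K_Q$.

Indeed, $q_y(x')-q_y(x)$ and $q_y(x'')-q_y(x)$ are normal at $y$ to the same $C^1$ hypersurface of $W$.

A *projective chart* at an incident pair $(P_*,Q_*)$ is a pair of open topological embeddings $\Xi:N\to\mathbb PV$ and $\Lambda:N^*\to\mathbb PV^*$, defined on neighbourhoods of $P_*$ and $Q_*$, such that
$$P\sim Q\iff\Lambda(Q)\,\Xi(P)=0 .$$

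**Proposition 10.** Every incident pair has a projective chart.

The idea is to reconstruct a point from its projections from two centres, as in two-view geometry [HZ].

*Proof.* **Step 1: projection from a centre is projective on each $K_Q$.**

Fix $P_0$. Let $E_0$ be the $(n+1)$-dimensional space of affine functions on $H_{P_0}$, and let
$$O_0=\{P\ne P_0:\ H_P\cap H_{P_0}\ne\emptyset\}.$$
For $P\in O_0$, let $\pi_0(P)\in\mathbb PE_0$ be the class of an affine function with zero set $H_P\cap H_{P_0}$. By (I1), $O_0$ is open and $\pi_0$ is continuous.

We claim that if $Q\not\sim P_0$, then $\pi_0:K_Q\cap O_0\to\mathbb PE_0$ agrees near each point with a projective isomorphism.

Consider the open set of those $Q'\in H_{P_0}$ for which $K_{Q'}\cap K_Q\ne\emptyset$. Send each such $Q'$ to the hyperplane that cuts out $K_{Q'}\cap K_Q$ in $K_Q$. This map is continuous by the dual of (I1).

It is also injective. Suppose that $Q'\ne Q''$ give the same hyperplane, and pick $P\in K_Q\cap K_{Q'}=K_Q\cap K_{Q''}$. Then $P\ne P_0$. By the dual of (I2), $Q,Q',Q''$ are collinear in $H_P$. The hyperplane section $H_P\cap H_{P_0}$ contains $Q'$ and $Q''$, so it contains $Q$. This contradicts $Q\not\sim P_0$.

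By invariance of domain, the hyperplanes obtained form an open set $\mathcal H$. A point $P\in K_Q\cap O_0$ lies on the hyperplane of $Q'$ exactly when $\pi_0(P)$ vanishes at $Q'$, which is one linear condition on $\pi_0(P)$. Each such $P$ lies on a member of $\mathcal H$, namely the hyperplane of any $Q'\in H_P\cap H_{P_0}$. Lemma 8 proves the claim.

**Step 2: compatibility of two projections.**

Since $n\ge2$, we can choose $P_0,P_1\in K_{Q_*}$ so that $P_*,P_0,P_1$ are not collinear there. Define $E_i$ and $\pi_i$ for $i=0,1$ as in Step 1. Put $L=H_{P_0}\cap H_{P_1}$, and let
$$R_i:E_i\to F_i:=E_i|_L$$
be restriction. By (I1), $\dim F_i=n$ and $\ker R_i$ is a line $\mathbb Re_i$.

By (I2), $R_i$ does not kill $\pi_i(P_*)$. Therefore $\bar\pi_i=R_i\pi_i$ is a well-defined map from a neighbourhood $N$ of $P_*$ to $\mathbb PF_i$. The class $\bar\pi_i(P_*)$ is that of a nonconstant affine function on $L$ vanishing at $Q_*$. So, for $P$ near $P_*$, there is a point $Q_P\in L\cap H_P$, with $Q_P\to Q_*$ as $P\to P_*$. After shrinking $N$,
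$$P,P_0,P_1\ \text{ are not collinear in }K_{Q_P}\qquad(P\in N). \tag{5}$$

For both $i$, the zero set of $\bar\pi_i(P)$ is the nonempty set $L\cap H_P$, and this set determines $\bar\pi_i(P)$. Thus, on $N$,
$$\bar\pi_0(P)=\bar\pi_0(P')\iff\bar\pi_1(P)=\bar\pi_1(P'). \tag{6}$$

Call $Q$ *generic* if it is incident to neither $P_0$ nor $P_1$. By (I1) there is a generic $Q^\circ\sim P_*$. By Step 1, near $P_*$ in $K_{Q^\circ}$ the map $\pi_0$ is open and $\pi_1=G\pi_0$, for a linear isomorphism $G:E_0\to E_1$.

By (6), for $\alpha$ in an open subset of $E_0$, the class $[R_1G(\alpha+\varepsilon e_0)]$ is independent of small $\varepsilon$. So $R_1Ge_0$ is a multiple of $R_1G\alpha$ for all these $\alpha$. Since $R_1G$ has rank $n\ge2$, this forces $R_1Ge_0=0$. Hence $R_1G=\Theta R_0$ for an isomorphism $\Theta:F_0\to F_1$, and
$$\bar\pi_1=\Theta\bar\pi_0 \tag{7}$$
near $P_*$ in $K_{Q^\circ}$. The image of that piece of $K_{Q^\circ}$ under $\bar\pi_0$ is a neighbourhood of $\bar\pi_0(P_*)$. By (6), equation (7) therefore holds on all of $N$, after shrinking $N$ again.

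**Step 3: the map $\Xi$.**

Identify $V$ with the $(n+2)$-dimensional space
$$\{(\alpha_0,\alpha_1)\in E_0\oplus E_1:\ R_1\alpha_1=\Theta R_0\alpha_0\}.$$
By (7), each $P\in N$ determines a unique point $\Xi(P)=[(\alpha_0,\alpha_1)]\in\mathbb PV$ with $[\alpha_i]=\pi_i(P)$. The map $\Xi$ is continuous.

Suppose that $\Xi(P)=\Xi(P')$. Then $H_{P_i}\cap H_P=H_{P_i}\cap H_{P'}$ for $i=0,1$, and both of these sets contain $Q_P$. By (I2), $P_i,P,P'$ are collinear in $K_{Q_P}$ for both $i$. By (5), $P=P'$. So $\Xi$ is injective, and it is an open embedding by invariance of domain.

**Step 4: $\Xi$ maps each $K_Q$ into a hyperplane.**

Shrink $N$ to the product of a ball and an interval, in such a way that $K_Q\cap N$ is a graph over the whole ball for all $Q$ near $Q_*$.

Let such a $Q$ be generic, and let $P\in K_Q\cap N$. By Step 1, $\pi_1=G_Q\pi_0$ near $P$ in $K_Q$, for a linear isomorphism $G_Q$. By (7) and Lemma 7, we can rescale $G_Q$ so that $R_1G_Q=\Theta R_0$. Then the graph of $G_Q$ is a hyperplane of $V$, and it contains the image under $\Xi$ of a neighbourhood of $P$ in $K_Q$.

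That image is open in the projective hyperplane, by invariance of domain, so it determines the hyperplane. Since $K_Q\cap N$ is connected, all of $\Xi(K_Q\cap N)$ lies in one hyperplane, which we call $\Lambda(Q)$.

Every $Q$ near $Q_*$ is a limit of generic points $Q_k$, obtained by varying $t$. Any limit of the $\Lambda(Q_k)$ contains $\Xi(K_Q\cap N)$. This defines $\Lambda(Q)$ for all $Q$ near $Q_*$. The same limit argument shows that $\Lambda$ is continuous.

Finally, shrink $N$ so that $\Xi(N)$ is a ball in an affine chart, and choose $N^*$ so that $K_Q$ meets $N$ for all $Q\in N^*$. The set $\Xi(K_Q\cap N)$ is nonempty, open and closed in the connected set $\Lambda(Q)\cap\Xi(N)$, so the two sets are equal. This is the required description of incidence. By (T), the graph $K_Q\cap N$ determines $Q$. So $\Lambda$ is injective, and hence an open embedding. ∎

**Lemma 11.**

**(a)** Two projective charts at the same incident pair satisfy $\Xi'=g\Xi$ and $\Lambda'=\Lambda g^{-1}$ near that pair, for a unique $g\in PGL(V)$.

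**(b)** Let $(\Xi,\Lambda)$ be a projective chart at $(P_*,Q_*)$. Let $T_a$, $a\in\mathbb R^k$, be a continuous group of coordinate translations of the $P$- and $Q$-spaces that preserves incidence. Then there is a linear map $\rho:\mathbb R^k\to\mathfrak{sl}(V)$ with commuting values such that, for $(a,P,Q)$ near $(0,P_*,Q_*)$,
$$\Xi(T_aP)=e^{\rho(a)}\Xi(P),\qquad\Lambda(T_aQ)=\Lambda(Q)e^{-\rho(a)} .$$

*Proof.* (a) Apply Lemma 8 to $\Xi'\circ\Xi^{-1}$, with $\mathcal H$ the image of $\Lambda$. This gives $g$. The hyperplanes $\Lambda'(Q)$ and $\Lambda(Q)g^{-1}$ share a relatively open subset, so they coincide.

(b) Choose smaller neighbourhoods $N_1$ and $N_1^*$, with $N_1$ connected, such that each point of $N_1$ is incident to some point of $N_1^*$. For small $a$, the pair $(\Xi T_a,\Lambda T_a)$ is a projective chart on these sets. By (a) and connectedness, $\Xi T_a=g_a\Xi$ on all of $N_1$.

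The images of a projective frame show that $g_a$ is continuous in $a$. Also $g_{a+b}=g_ag_b$ for small $a,b$. A continuous local homomorphism from $\mathbb R^k$ to $PGL(V)$ has the form $e^{\rho(a)}$, with $\rho$ as stated. The formula for $\Lambda$ follows as in (a). ∎

## 5. Proof of Theorem 1 and Corollary 2

Part (c) and the "if" half of (a) were proved in Section 2. Let $c$ be flat.

**Local existence: (R1).** Fix $(x_*,y_*)$ and take a projective chart at $P_*=(x_*,0)$, $Q_*=(y_*,c(x_*,y_*))$. The translations $(x,r)\mapsto(x,r+a)$, $(y,t)\mapsto(y,t-a)$ preserve incidence. By Lemma 11(b), the chart has the form (2) near $(P_*,Q_*)$, with $A$ traceless and $\xi,\eta$ continuous. This gives (R1) near $(x_*,y_*)$.

**(R2).** Write $\Xi(P_*)=[\zeta]$ and $\Lambda(Q_*)=[\lambda]$. Since $\Xi$ is injective, $\zeta$ and $A\zeta$ are independent.

Suppose that $\lambda A\zeta=0$. Then, as $\varepsilon\to0$, there are covectors $\lambda_\varepsilon\to\lambda$ that annihilate $\zeta$ and $(e^{\varepsilon A}\zeta-\zeta)/\varepsilon$. Since $\Lambda$ is open, $[\lambda_\varepsilon]=\Lambda(Q_\varepsilon)$ for small $\varepsilon\neq0$. The point $Q_\varepsilon$ is then incident to both $(x_*,0)$ and $(x_*,\varepsilon)$, which is impossible. So (R2) holds at $(x_*,y_*)$, and hence nearby.

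**Regularity.** The set $\Lambda(H_{P_*}\cap N^*)$ is open in the space of hyperplanes through $[\zeta]$. So there are $y_0,\dots,y_n$ near $y_*$ for which the $n+1$ covectors $\eta(y_j)e^{c(x,y_j)A}$ are independent at $x=x_*$. For $x$ near $x_*$, their common kernel is $[\xi(x)]$. Hence $[\xi]$ is as smooth as $c$. By symmetry, so is $[\eta]$. We choose representatives of that smoothness.

**(R3).** By (R1) and (R2), $\xi$ and $A\xi$ are independent. Differentiating (R1) in a direction $v$ gives
$$\eta e^{cA}\partial_v\xi=-m\;p_x(y)\cdot v .$$
If $\partial_v\xi=a\xi+bA\xi$ at $x$, then $p_x(y)\cdot v=-b$ for all $y$ in an open set. Since $p_x$ is open, $v=0$. The argument for $\eta$ is the same. So $c$ has a representation near every point.

**Local uniqueness.** By (R1)–(R3) and the implicit function theorem, every local representation gives a projective chart through (2). Take two representations with traceless matrices. Lemma 11(a) gives a unique $g$ with $\Xi'=g\Xi$ and $\Lambda'=\Lambda g^{-1}$.

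For small $r$, the projective maps $e^{rA'}g$ and $ge^{rA}$ then agree on an open set. Hence $A'=gAg^{-1}$, and the other two relations in (b) follow. If $A'=A$ and the germs of $[\eta']$ and $[\eta]$ agree, then $\Lambda'=\Lambda$, so $g=1$. The same holds with $\xi$ in place of $\eta$.

**Globalization.** By local existence and uniqueness, the germs of triples $(A,[\xi],[\eta])$ with $\operatorname{tr}A=0$ form a covering space of $X\times Y$. The group $PGL(V)$, taken with the discrete topology, acts simply transitively on its fibres.

Continuation along a loop in $X\times\{y\}$ changes neither $A$ nor the germ of $[\eta]$ at $y$. By the previous paragraph, it returns to the initial germ. The same holds for loops in $\{x\}\times Y$. These two kinds of loops generate $\pi_1(X\times Y)$, so the covering has a global section.

Along this section $A$ is constant. Also $[\xi]$ is locally independent of $y$, and hence independent of $y$ because $Y$ is connected. Likewise $[\eta]$ is independent of $x$.

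To lift $[\xi]$ to $V$, fix $y_0$ and a representative $\eta_0$ of $[\eta(y_0)]$, and require $\eta_0Ae^{c(x,y_0)A}\xi(x)=1$. Lift $[\eta]$ in the same way. This proves (a). In (b), the element $g$ given by local uniqueness is locally constant, hence constant. ∎

**Proof of Corollary 2.** Suppose that $\lambda\zeta=0$ and $\lambda A\zeta=1$. The pairing of $(\lambda,\lambda A)$ with $(\zeta,A\zeta)$ has determinant $-1$. So $\xi=\zeta+x$ and $\eta=\lambda+y$ satisfy (R2) and (R3) near the origin, and the stated germ is analytic and flat. Every nonscalar $A$ has a vector $\zeta$ with $\zeta,A\zeta$ independent, so it occurs.

To a germ at $(x_*,y_*)$ with a traceless representation, attach the triple
$$\big(A,\ [\xi(x_*)],\ [\eta(y_*)e^{c(x_*,y_*)A}]\big).$$
An equivalence turns $(A,\xi,\eta)$ into the representation $(A,\ e^{-aA}(\xi\circ\phi),\ (\eta\circ\psi)e^{-bA})$. This conjugates the triple by $e^{-aA}$, with $a$ evaluated at the base point. By Theorem 1(b), the conjugacy class of the triple is therefore an invariant of the germ.

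Conversely, suppose that two germs have conjugate triples. We may assume that the triples are equal. Then $\Xi^{-1}\Xi'$ and $\Lambda^{-1}\Lambda'$ are local $C^1$ diffeomorphisms that commute with vertical translation. They therefore have the forms
$$(x,r)\mapsto(\phi(x),r-a(x)),\qquad(y,t)\mapsto(\psi(y),t-b(y)).$$
They preserve incidence, which says that $c'=c(\phi,\psi)+a+b$. Every triple is the triple of a germ in the stated normal form, so the corollary follows. ∎

## 6. Proof of Theorem 3

We compare $c$ with a flat cost that has the same third-order jet. Fix $(x_0,y_0)$, and evaluate the $s_i$ at $u_0=c(x_0,y_0)$. As in [N], put
$$S=\frac{s_1s_2-s_0s_3}{D},\qquad P=\frac{s_2^2-s_1s_3}{D}.$$
Then $s_2=Ss_1-Ps_0$ and $s_3=Ss_2-Ps_1$. Let $\tilde s$ solve $\tilde s''=S\tilde s'-P\tilde s$ with $\tilde s(u_0)=s_0$ and $\tilde s'(u_0)=s_1$. It agrees with $s$ to third order at $u_0$, and
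$$s_4-\tilde s^{(4)}(u_0)=s_4-Ss_3+Ps_2=\mathcal N/D .$$

Write $\tilde s(u)=be^{uM}a$, with $M$ a $2\times2$ matrix, $a$ a column and $b$ a row. The matrix
$$\begin{pmatrix}b\\ bM\end{pmatrix}e^{u_0M}\begin{pmatrix}a& Ma\end{pmatrix}=\begin{pmatrix}s_0&s_1\\ s_1&s_2\end{pmatrix}$$
is invertible. So $a,Ma$ are independent, and so are $b,bM$.

Let $\tilde c$ be the local solution of $\tilde s(\tilde c)=y^{\mathsf T}e^{\tilde cB}x$ with $\tilde c(x_0,y_0)=u_0$. It has the representation
$$A=M\oplus B,\qquad\xi=(a,x),\qquad\eta=(b,-y^{\mathsf T}).$$
By Lemma 6 and Theorem 1(c), $\tilde c$ is nondegenerate and its tensor vanishes on null pairs.

Subtracting the two defining equations gives
$$c-\tilde c=-\frac{\mathcal N}{24\,Dm}\,(c-u_0)^4+o\big(|x-x_0|^4+|y-y_0|^4\big),$$
with the coefficient evaluated at $(x_0,y_0)$. So $c$ and $\tilde c$ have the same derivatives up to order three at that point. In particular, $c$ is nondegenerate there, and the two costs have the same null pairs. Their tensors differ only through the term $-c_{ij,kl}v^iv^jw^kw^l$, and the difference is $\frac{\mathcal N}{Dm}(D_xc\cdot v)^2(D_yc\cdot w)^2$. ∎

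## 7. Proof of Theorem 4

Take a global representation. Let $p_x$ be bijective, and put $Z_x=\operatorname{span}(\xi(x),A\xi(x))$. We first show that
$$(A-\mu)V\subset Z_x\quad\text{for some }\mu\in\mathbb R. \tag{8}$$

Use $\lambda(p)$ and $\ell_u$ from the proof of Lemma 6. For $x'\ne x$, the function $f=f_{x,x'}$ is defined on all of $T_x^*X$. Since every $q_y$ is injective, $(x',y)\mapsto(x',c(x',y)-c(x,y))$ is a submersion on $\{x'\ne x\}$. So the pairs $(x',u)$ with $u$ in the range of $f_{x,x'}$ form an open set.

For such a pair, (3) shows that $\{f=u\}$ is the whole affine subspace $\{\ell_u=0\}$. This is a hyperplane, because $f$ is not constant. Distinct level sets are disjoint, so these hyperplanes are parallel.

The linear part of $\ell_u$ is given by the class of $\zeta=e^{uA}\xi(x')$ in $V/Z_x$. This class is therefore nonzero, and its direction does not depend on $u$. Differentiating in $u$ gives $A\zeta\wedge\zeta=0$ in $\bigwedge^2(V/Z_x)$. By (R3), the nonzero multiples of these vectors $\zeta$ fill an open subset of $V$. Lemma 7 now gives (8).

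In particular, $Z_x$ is $A$-invariant. Since $\zeta\notin Z_x$, we also have $\xi(x')\notin Z_x$ for all $x'\ne x$.

Apply this to the two given points $x_1,x_2$. We obtain distinct invariant planes $Z_1,Z_2$ and numbers $\mu_1,\mu_2$. Suppose that $\mu_1\ne\mu_2$. Then $V=Z_1+Z_2$, and $\dim V\ge4$ forces $Z_1\cap Z_2=0$. It follows that $(A-\mu_2)Z_1\subset Z_1\cap Z_2=0$. So $\xi(x_1)$ is an eigenvector of $A$, contrary to (R3).

Hence $\mu_1=\mu_2$. After subtracting this scalar, the image of $A$ lies in $Z_1\cap Z_2$, so $A$ has rank one. With $\kappa=\operatorname{tr}A$, we have
$$e^{uA}=I+E(u)A,\qquad E(u)=\int_0^ue^{\kappa t}\,dt .$$

Take $x=x_1$ and $x'\neq x_1$. The vector $A\xi(x')$ is a nonzero multiple of $A\xi(x_1)$, so $\lambda(p)A\xi(x')$ is a nonzero constant. The equation $\ell_{f(p)}(p)=0$ then says that $E(f(p))$ is an affine function of $p$. It is nonconstant, so it takes every real value. This forces $\kappa=0$.

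So $f$ is affine, which means that
$$c(x',y)=\phi(x')\cdot p_{x_1}(y)+a(x')+c(x_1,y).\qquad∎$$

## 8. Proof of Theorem 5

**Sufficiency.** Suppose that $(\mathcal A,\tau,\rho)$ is given, and let $a=\rho(z,h(z))$. The linear form $b\mapsto\tau(e^ab)$ is nonzero. It kills $1$ and all the vectors $\rho(v,Dh\cdot v)$. Hence
$$\tau\big(e^a\rho(0,1)\big)\ne0. \tag{9}$$
Take $V=\mathcal A$, let $A$ be multiplication by $\rho(0,1)$, and set
$$\xi(x)=e^{\rho(x,0)},\qquad\eta(y)b=\tau\big(e^{\rho(-y,0)}b\big).$$
Then (R1) is the hypothesis and (R2) is (9). Condition (R3) follows from the assumptions on $\rho$ and $\tau$. So the cost is flat. By (9) and the implicit function theorem, $h$ is also analytic.

**Necessity.** Suppose that $h(x-y)$ is flat, and take the chart (2) of a local representation. The translations
$$(x,r)\mapsto(x+v,r+k),\qquad(y,t)\mapsto(y+v,t-k)$$
preserve incidence. By Lemma 11(b), locally
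$$\Xi(x,r)=[e^{\rho(x,r)}\zeta],\qquad\Lambda(y,t)=[\lambda e^{\rho(-y,t)}],$$
where $\rho:\mathbb R^{n+1}\to\mathfrak{sl}(V)$ has commuting values.

Put $\mathcal A=\mathbb RI+\operatorname{im}\rho$. Since $\Xi$ and $\Lambda$ are local diffeomorphisms, $\mathcal A\zeta=V$ and $\lambda\mathcal A=V^*$. In particular $\dim\mathcal A=n+2$.

Given $a,b\in\mathcal A$, choose $d\in\mathcal A$ with $d\zeta=ab\zeta$. The matrix $ab-d$ commutes with $\mathcal A$ and kills $\zeta$, so it is zero. Thus $\mathcal A$ is an algebra. With $\tau(a)=\lambda a\zeta$, the form $\tau(ab)=(\lambda a)(b\zeta)$ is nondegenerate.

The required equation therefore holds locally. By the first part, $h$ is analytic near every point. So the equation obtained near one point holds on all of the connected set $\Omega$.

**The convex case.** Fix $z$, and put $a=\rho(z,h(z))$ and $\beta(b,b')=\tau(e^abb')$. With $b_v=\rho(v,Dh\cdot v)$, differentiating the equation twice gives
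$$\beta(b_v,b_v)=-\tau\big(e^a\rho(0,1)\big)\,D^2h(v,v).$$
The element $1$ is $\beta$-null, and the $b_v$ form a complement of $\mathbb R1$ in $1^\perp$. Hence $D^2h$ is nondegenerate, and it is definite exactly when $\beta$ or $-\beta$ has signature $(n+1,1)$.

Replacing $\tau$ by $\pm\tau(e^a\,\cdot)$ only translates the hypersurface $\{\tau\circ\exp=0\}\subset\mathcal A/\mathbb R1$. So for convex $h$ we may assume that $\beta(b,b')=\tau(bb')$ has signature $(n+1,1)$.

Write $\mathcal A$ as a product of local algebras. The factors are $\beta$-orthogonal. Suppose that a factor $\mathcal B$ has maximal ideal $\mathfrak m\ne0$. Within $\mathcal B$, the space $\mathfrak m^\perp$ is the annihilator of $\mathfrak m$, so it lies in $\mathfrak m$. It is therefore totally null, of dimension $\dim\mathcal B/\mathfrak m$. A factor $\mathbb C$ is indefinite as well, since $\beta(i,i)=-\beta(1,1)$.

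Hence every positive definite factor is $\mathbb R$. So $\mathcal A=\mathbb R^k\times\mathcal B$, where $\mathcal B$ is local and has exactly one negative direction. After translating coordinates, the factors $\mathbb R$ contribute a sum of $k$ exponentials $e^{w_i}$ to $\tau\circ\exp$. We use the freedom of adding multiples of $1$ to normalize the $\mathcal B$-component. There are three cases.

- **$\mathcal B=\mathbb R$.** Normalize the component to $0$. It contributes a negative constant, which gives the first hypersurface.

- **$\mathcal B=\mathbb C$.** Normalize the component to $i\theta$. It contributes $-R\cos(\theta-\theta_0)$ with $R>0$, which gives the second hypersurface.

- **$\mathfrak m\ne0$.** Totally null subspaces have dimension at most one. So $\mathfrak m^\perp=\mathbb R\sigma$ and $\mathcal B=\mathbb R1_{\mathcal B}\oplus\mathfrak m$, with $\tau(\sigma)\ne0$. The form $\beta$ is positive definite on $\mathfrak m/\mathbb R\sigma$. Multiplication by an element of $\mathfrak m$ is nilpotent and self-adjoint on this quotient, so it is zero there. Hence $\mathfrak m^3=0$.

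  Normalize the component to $b\in\mathfrak m$. It contributes $\tau(1_{\mathcal B})+\tau(b)+\frac12\beta(b,b)$. Take $w_0=-\tau(1_{\mathcal B})-\tau(b)$, together with coordinates on $\mathfrak m/\mathbb R\sigma$ that are orthonormal for $\beta/2$. This gives the third family, with $0\le k\le n$.

All three cases occur. For the last, take $\mathcal B=\mathbb R1\oplus\mathbb R^{n-k}\oplus\mathbb R\sigma$, with $ee'=\langle e,e'\rangle\sigma$ for $e,e'\in\mathbb R^{n-k}$ and $\sigma\mathfrak m=0$. Let $\tau$ be the coefficient of $\sigma$. In each case $\beta$ has signature $(n+1,1)$ along the hypersurface, so its local graphs have definite Hessian and define flat costs. ∎
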